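\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\RR}{\mathsf R}
\newcommand{\rr}{\mathbf r}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pH}{{}^p\!H}

\begin{document}
\title[A criterion for the product functor]{A criterion for the fully-faithfulness of the product functor on inner forms of the general linear group}
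\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be any irreducible representation of an inner form of a general linear group over a non-Archimedean local field. Among the Serre subcategories of finite length representations on which $\tau\mapsto\pi\times\tau$ preserves irreducibility, we determine all those on which it is fully-faithful. The answer is given by one integer, a signed count of pairs of segments. The same integer decides which extensions of two irreducible representations are split by the functor. This contains a theorem of Chan, and no $\square$-irreducibility is assumed. The proof plays the grading of a quiver Hecke algebra against the Jantzen filtration of $\pi\times\pi$.

For $\square$-irreducible $\pi$, we also prove fully-faithfulness without any irreducibility assumption on the products, and we show that the big derivatives attached to $\pi$ are socle irreducible.
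\end{abstract}
\maketitle

\section{Introduction}

Throughout, $D$ is a central division algebra of finite dimension over a non-Archimedean local field $F$, and $G_n=\mathrm{GL}_n(D)$. Representations are smooth and complex, and $\times$ is normalized parabolic induction. An irreducible representation $\pi$ and a Serre subcategory $\mathcal A$ of finite length representations of $G_n$ give two {\it product functors} on $\mathcal A$,
\[ \times_{\pi,\mathcal A}:\tau\mapsto\pi\times\tau,\qquad \times^{\pi,\mathcal A}:\tau\mapsto\tau\times\pi . \]
Both are exact and faithful. We ask when they are full.

The question comes from Chan's proof of the non-tempered Gan--Gross--Prasad conjecture for general linear groups \cite{Ch22}, where $\pi$ is a Speh representation. For arbitrary $\pi$, let $\mathcal M_\pi$ be the set of multisegments all of whose segments $\Delta$ have $\pi\times\langle\Delta\rangle$ irreducible. Chan \cite[Theorem 1.2]{Ch24} proves fully-faithfulness on the Serre subcategory $\mathrm{Alg}_\pi(G_n)$ generated by the Zelevinsky modules $\langle\n\rangle$, $\n\in\mathcal M_\pi$. He asks whether segments can be replaced by Speh, ladder or $\square$-irreducible representations. (Recall that $\pi$ is {\it $\square$-irreducible} if $\pi\times\pi$ is irreducible.)

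The functor preserves irreducibility on $\mathrm{Alg}_\pi(G_n)$, but this property is not enough for fullness. As noted in \cite{Ch24}, the product with $\langle[0]\rangle$ keeps both factors of $\langle[1]\rangle\times\langle[0]\rangle$ irreducible and yet splits this representation. We show that a single integer accounts for all such failures. For two segments on the same cuspidal line, put
\begin{equation}\label{eq k}
k([a,b]_\rho,[a',b']_\rho)=\begin{cases} 1&\text{if $a=a'$ and $b\geq b'$, or if $b=b'$ and $a\geq a'$},\\ -1&\text{if $a=b'+1$},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Put $k=0$ for segments on different lines, and extend $k$ bi-additively to multisegments. In Section \ref{s pole} we define $\kappa(\pi,\sigma)$, for any two irreducible representations, as the order of the pole of an $R$-matrix, and we show that
\[ \kappa(\langle\m\rangle,\langle\n\rangle)=k(\m,\n)\quad\text{whenever $\langle\m\rangle\times\langle\n\rangle$ is irreducible.} \]
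Only this case occurs in our two main theorems.

\begin{theorem}[=Theorem \ref{thm main}]\label{intro main}
Let $\pi$ be any irreducible representation. Let $\mathcal S$ be a set of irreducible representations $\sigma$ of $G_n$ with $\pi\times\sigma$ irreducible, and let $\mathcal A$ be the Serre subcategory generated by $\mathcal S$. The following are equivalent:
\begin{enumerate}
\item $\times_{\pi,\mathcal A}$ is fully-faithful;
\item $\times^{\pi,\mathcal A}$ is fully-faithful;
\item $\kappa(\pi,\sigma)=\kappa(\pi,\sigma')$ for all $\sigma,\sigma'\in\mathcal S$ with $\Ext^1_{G_n}(\sigma,\sigma')\neq0$.
\end{enumerate}
\end{theorem}

In particular, the functors are fully-faithful on the Serre subcategory $\mathcal A_{\pi,j}$ generated by {\it all} $\sigma$ with $\pi\times\sigma$ irreducible and $\kappa(\pi,\sigma)=j$. The part of $\mathrm{Alg}_\pi(G_n)$ with a given cuspidal support lies in a single $\mathcal A_{\pi,j}$, so Chan's theorem is a special case (Corollary \ref{cor chan}). Corollary \ref{cor families} gives the version for Speh, ladder or arbitrary factors.

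Theorem \ref{intro main} follows from a dichotomy for first extensions.

\begin{theorem}[=Theorem \ref{thm ext}]\label{intro ext}
Let $\pi,\sigma_1,\sigma_2$ be irreducible, with $\pi\times\sigma_1$ and $\pi\times\sigma_2$ irreducible. The map
\[ \Ext^1(\sigma_2,\sigma_1)\longrightarrow\Ext^1(\pi\times\sigma_2,\pi\times\sigma_1) \]
induced by the product functor is injective if $\kappa(\pi,\sigma_1)\leq\kappa(\pi,\sigma_2)$, and is zero otherwise. For the product with $\pi$ on the right, the same holds with the inequality reversed.
\end{theorem}

Thus no non-split extension of $\sigma_2$ by $\sigma_1$ is split by $\pi$ from both sides. The case $\sigma_1\cong\sigma_2$ is \cite[Theorem 1.3]{Ch24}. Chan and Qadri \cite{CQ26} embed $\Ext^i(\tau_1,\tau_2)$ in $\Ext^i(\pi\times\tau_1,\pi\times\tau_2)$ for all $i$, when $\pi$ is a Speh representation and the cuspidal supports are restricted. In our generality the induced map on $\Ext^2$ need not be injective (Remark \ref{rmk ext2}).

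For $\square$-irreducible $\pi$, Theorem \ref{intro ext} is within reach of the method of Kang--Kashiwara--Kim--Oh \cite{KKKO15}, which Lapid--M\'inguez \cite{LM18} brought to $p$-adic groups. That method rests on the fact that the intertwining operator of $\pi\times\pi$ is a scalar. This fails for other $\pi$, which exist by Leclerc \cite{Le03}, and here lies the main difficulty. We pass to graded modules over quiver Hecke algebras, where a non-split extension $\lambda$ of two simple modules has positive degree. A splitting of $\pi\times\lambda$ gives two splittings of $\pi\times\pi\times\lambda$, one for each copy of $\pi$. Both respect the Jantzen filtration of $\pi\times\pi$, whereas their difference shifts degrees. Since the Jantzen filtration is the filtration by degrees, the two splittings agree. A lemma of \cite{KKKO15} then splits $\lambda$.

The comparison of the two filtrations (Theorem \ref{thm HL}) is a hard Lefschetz statement, and we claim no novelty for it. For products of two irreducible representations of $\mathrm{GL}_n(F)$, Droschl \cite{Dr26} proves that the Jantzen layers are semisimple and are computed by hyperbolic restriction. See Fujita--Hernandez \cite{FH24} and Ciubotaru \cite{Ci26} for related results. We need a graded form of the statement, and we prove it in the appendix.

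We do not classify the subcategories on which the functor is fully-faithful without preserving irreducibility. For $\square$-irreducible $\pi$, however, our sufficient condition remains valid there. We also obtain a result on the big derivative $\mathbb D_\pi$ of \cite{Ch24}, the right adjoint of $\tau\mapsto\pi\times\tau$.

\begin{theorem}[=Theorems \ref{thm real} and \ref{thm SI}]\label{intro real}
Let $\pi$ be $\square$-irreducible.
\begin{enumerate}
\item For each $j$, the functor $\tau\mapsto\pi\times\tau$ is fully-faithful on the Serre subcategory generated by all irreducible $\sigma$ with $\kappa(\pi,\sigma)=j$.
\item If $\tau$ is irreducible and $\mathbb D_\pi(\tau)\neq0$, then the socle of $\mathbb D_\pi(\tau)$ is irreducible and occurs only once among its composition factors.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Theorem 1.4]{Ch24} when $\pi$ is generic, and the irreducibility of the socle is due to \cite{KKKO15}. The proof of Theorem \ref{intro real} is a short variation on \cite{KKKO15} and uses no geometry.

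\section{Notations}\label{s notations}

\subsection{Zelevinsky classification}
Let $\Irr$ be the set of classes of irreducible representations of all the $G_n$. For cuspidal $\rho$, let $\nu_\rho=|\mathrm{Nrd}|^{s}$, with $s>0$ such that $\rho\times\nu_\rho\rho$ is reducible. For a segment $\Delta=[a,b]_\rho$, the socle and the cosocle of $\nu_\rho^a\rho\times\dots\times\nu_\rho^b\rho$ are denoted by $\langle\Delta\rangle$ and $\St(\Delta)$. We omit $\rho$ when it is the trivial character of $G_1$. We write $\Delta<\Delta'$ if the two segments are linked and $\Delta$ starts first. The Zelevinsky classification $\m\mapsto\langle\m\rangle$ has the following properties \cite{Ze80,Ta90,MS13}.
\begin{enumerate}
\item[(Z1)] $\langle\m\rangle$ occurs exactly once in the product of the $\langle\Delta\rangle$, $\Delta\in\m$, taken in any order. Also, $\langle\m+\n\rangle$ occurs exactly once in $\langle\m\rangle\times\langle\n\rangle$.
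\item[(Z2)] $\langle\Delta\rangle\times\langle\Delta'\rangle$ is irreducible if $\Delta,\Delta'$ are unlinked. It has $\langle\Delta+\Delta'\rangle$ as a quotient if $\Delta<\Delta'$.
\item[(Z3)] The product of the $\langle\Delta\rangle$, $\Delta\in\m$, has $\langle\m_0\rangle$ as a subquotient, where $\m_0$ is the unique multisegment with pairwise unlinked segments and the same cuspidal support as $\m$.
\end{enumerate}
By (Z1), if $\pi\times\sigma$ and $\pi\times\sigma'$ are irreducible and isomorphic, then $\sigma\cong\sigma'$.

\subsection{Quiver Hecke algebras}
Let $I$ be the set of cuspidal classes in $\Irr$. The arrows $\rho\to\nu_\rho\rho$ make $I$ a disjoint union of quivers of type $A_\infty$. Let $(\ ,\ )$ be its symmetric Cartan form. For $\beta\in\Z_{\geq0}I$, let $R(\beta)$ be the symmetric quiver Hecke algebra over $\C$ \cite{KL09,Ro08,VV11}. It has generators $e(\mathbf i)$, $x_l$, $\tau_l$, where $\mathbf i$ runs over the words of weight $\beta$, and $\deg x_l=2$. The convolution product is
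\[ X\circ Y=R(\beta+\gamma)e(\beta,\gamma)\otimes_{R(\beta)\otimes R(\gamma)}(X\boxtimes Y). \]
It is associative, and it is exact in each variable on all modules. We drop the weight from $R(\beta)$ when it is clear.

We use the following standard equivalence. The finite length representations whose composition factors have cuspidal support $\beta$ form a category equivalent to that of finite-dimensional $R(\beta)$-modules with nilpotent $x_l$. Under these equivalences, $\times$ corresponds naturally to $\circ$, and $\rho\in I$ corresponds to the one-dimensional $R(\rho)$-module. This combines the theory of types \cite{BK99,SS12}, its compatibility with induction \cite{BK98,Roc02}, and the isomorphism of \cite{BrK09,Ro08}; see also \cite{Gu21}. (If a convention reverses the order of products, compose with the automorphism that reverses words.) Representations with different cuspidal supports have no morphisms or extensions between them.

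\subsection{Gradings}
From now on $R(\beta)$-modules and their submodules are graded, and $(qX)_j=X_{j-1}$. The letters $M,N,L,X,Y$ denote finite-dimensional modules. There is a contravariant duality $X\mapsto X^*$, and each simple module has a unique self-dual grading. For $X,Y$ of weights $\beta,\gamma$ we have \cite{LV11}
\begin{equation}\label{eq dual}
(X\circ Y)^*\cong q^{(\beta,\gamma)}\,Y^*\circ X^* ,
\end{equation}
naturally in $X$ and $Y$. We say that a self-dual simple module $L$ occurs in $X$ {\it in degree $j$} if $q^jL$ is a composition factor of $X$.

Let $N_1,N_2$ be self-dual and simple. The ungraded group $\Ext^1(N_2,N_1)$ is the direct sum over $d$ of the groups of graded extensions of $N_2$ by $q^dN_1$. By \cite{VV11,Ro12}, $R(\beta)$ is graded Morita equivalent to a non-negatively graded algebra that is semisimple in degree $0$. Hence
\begin{equation}\label{eq pos}
\text{a non-split graded extension of $N_2$ by $q^dN_1$ has $d\geq1$.}
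\end{equation}

Let $P_L$ be the graded projective cover of $L$. For any graded module $A$ put
\[ \omega(A)=\bigoplus_L\Hom_{R}(P_L,A), \]
where $L$ runs over the self-dual simple modules and morphisms of all degrees are allowed. This is an exact faithful functor to graded vector spaces, and $\dim\omega(X)_j$ is the number of composition factors of $X$ in degree $j$. For submodules $X',X''$ of $X$, we have $X'\subset X''$ if and only if $\omega(X')\subset\omega(X'')$.

\subsection{$R$-matrices}
Let $z$ be a variable of degree $2$. A {\it lattice} is a graded $R[z]$-module that is free of finite rank over $\C[z]$. A bar denotes reduction modulo $z$. The lattice $X_z$ is $\C[z]\otimes X$, with each $x_l$ acting by $x_l+z$. For $X,Y$ of weights $\beta=\sum\beta_ii$ and $\gamma=\sum\gamma_ii$, let
\[ \RR_{X,Y}:X_z\circ Y\longrightarrow(Y\circ X_z)[z^{-1}] \]
be the $R$-matrix of \cite[Section 1.3]{KKK18} multiplied by $z^{-\sum\beta_i\gamma_i}$. It is $R[z]$-linear, homogeneous of degree $-(\beta,\gamma)$, natural in $X$ and $Y$, and invertible once $z$ is inverted. It satisfies
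\begin{equation}\label{eq hex}
\RR_{X,Y\circ Y'}=(Y\circ\RR_{X,Y'})(\RR_{X,Y}\circ Y').
\end{equation}
If $X$ and $Y$ are simple, every $R[z]$-linear map $X_z\circ Y\to(Y\circ X_z)[z^{-1}]$ is a multiple of $\RR_{X,Y}$. Indeed, by adjunction such a map is given by a map from $X_z\boxtimes Y$ to the restriction of the target. Only one Mackey layer of this restriction has the right eigenvalues of the $x_l$, and that layer is $(X_z\boxtimes Y)[z^{-1}]$.

\begin{lemma}[{\cite[Lemma 3.1]{KKKO15}}]\label{lem KKKO}
Let $U\subset X\circ Y$ and $U'\subset Y\circ X'$ be submodules, with $X,X'\neq0$.
\begin{enumerate}
\item If $U\circ X'\subset X\circ U'$, there is a submodule $Z\subset Y$ with $U\subset X\circ Z$ and $Z\circ X'\subset U'$.
\item If $X\circ U'\subset U\circ X'$, there is a submodule $Z\subset Y$ with $X\circ Z\subset U$ and $U'\subset Z\circ X'$.
\end{enumerate}
\end{lemma}

The two parts are exchanged by reversing words.

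\section{Pole orders and multisegments}\label{s pole}

\begin{definition}
For non-zero $X,Y$, let $\kappa(X,Y)$ be the least integer $c$ such that $z^c\RR_{X,Y}$ takes values in $Y\circ X_z$. Let $\rr_{X,Y}:X\circ Y\to Y\circ X$ be the reduction of $z^{\kappa(X,Y)}\RR_{X,Y}$ modulo $z$. For $\pi,\sigma\in\Irr$, define $\kappa(\pi,\sigma)$ using the corresponding simple modules.
\end{definition}

This is the invariant $\widetilde\Lambda$ of \cite{KKKO18}. The map $\rr_{X,Y}$ is non-zero, of degree $2\kappa(X,Y)-(\beta,\gamma)$. If $Y_1$ is a non-zero subquotient of $Y$, naturality gives $\kappa(X,Y_1)\leq\kappa(X,Y)$. The map $X\circ Y_1\to Y_1\circ X$ induced by $\rr_{X,Y}$ is $\rr_{X,Y_1}$ when equality holds, and is zero otherwise.

\begin{lemma}\label{lem simple}
Let $M,N$ be self-dual simple modules with $M\circ N$ simple, and put $\kappa=\kappa(M,N)$. Then $z^\kappa\RR_{M,N}$ is an isomorphism of lattices. There is a self-dual $L$ with $M\circ N\cong q^{-\kappa}L$ and $N\circ M\cong q^{\kappa-(\beta,\gamma)}L$.
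\end{lemma}

\begin{proof}
Write $M\circ N\cong q^cL$ with $L$ self-dual. By \eqref{eq dual}, $N\circ M\cong q^{-c-(\beta,\gamma)}L$. So $\rr_{M,N}$ is bijective, and the first claim follows from Nakayama's lemma. Comparing degrees gives $c=-\kappa$.
\end{proof}

\begin{proposition}\label{prop formula}
If $\langle\m\rangle\times\langle\n\rangle$ is irreducible, then $\kappa(\langle\m\rangle,\langle\n\rangle)=k(\m,\n)$.
\end{proposition}

\begin{proof}
Let $L(\m)$ be the self-dual module corresponding to $\langle\m\rangle$. For any $\m$ and $\n$, let $c(\m,\n)$ be the degree in which $L(\m+\n)$ occurs in $L(\m)\circ L(\n)$. By Lemma \ref{lem simple}, it suffices to prove that $c=-k$. We use the same letter for a segment and its weight. By \eqref{eq dual},
\begin{equation}\label{eq sym}
c(\Delta,\Delta')+c(\Delta',\Delta)=-(\Delta,\Delta').
\end{equation}

We first show that $c$ is bi-additive. Let $s$ be the degree of $L(\Delta_1+\dots+\Delta_r)$ in $L(\Delta_1)\circ\dots\circ L(\Delta_r)$, and put $c_{ij}=c(\Delta_i,\Delta_j)$. By (Z1), exchanging two adjacent factors $L(\Delta_i)\circ L(\Delta_j)$ adds $c_{ji}-c_{ij}$ to $s$. So the degree in the reversed product is $s+\sum_{i<j}(c_{ji}-c_{ij})$. By \eqref{eq dual} and \eqref{eq sym}, it is also $-s+\sum_{i<j}(c_{ij}+c_{ji})$. Hence $s=\sum_{i<j}c_{ij}$. Applying this to $\m$, $\n$ and $\m+\n$, and using (Z1) again, gives bi-additivity.

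Now let $\Delta=[a,b]_\rho$ and $\Delta'=[a',b']_\rho$. The modules $L(\Delta)$ and $L(\Delta')$ are one-dimensional, with words $w=(b,\dots,a)$ and $w'=(b',\dots,a')$. Suppose that $a<a'$ or $b<b'$. Then only the trivial shuffle of $w$ and $w'$ gives the word $ww'$. So the $ww'$-space of $L(\Delta)\circ L(\Delta')$ is spanned by the generator, which has degree $0$. The cosocle is therefore simple and self-dual, and it is $L(\Delta+\Delta')$ by (Z2). Thus $c(\Delta,\Delta')=0$. The same argument applies to segments on different lines.

Suppose that $a\geq a'$ and $b\geq b'$. If $\Delta\neq\Delta'$, then $c(\Delta',\Delta)=0$ by the previous case, so
\[ -c(\Delta,\Delta')=(\Delta,\Delta')=\delta_{a,a'}+\delta_{b,b'}-\delta_{a,b'+1}. \]
If $\Delta=\Delta'$, then \eqref{eq sym} gives $c(\Delta,\Delta)=-1$. In all cases this agrees with \eqref{eq k}.
\end{proof}

\begin{lemma}\label{lem products}
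Let $\pi,\tau_1,\dots,\tau_r\in\Irr$, with each $\pi\times\tau_i$ irreducible. Every irreducible subquotient $\sigma$ of $\tau_1\times\dots\times\tau_r$ satisfies $\kappa(\pi,\sigma)=\sum_i\kappa(\pi,\tau_i)$. If $\pi$ is $\square$-irreducible, then $\pi\times\sigma$ is irreducible.
\end{lemma}

\begin{proof}
Let $M$ correspond to $\pi$ and $Y$ to the product. By Lemma \ref{lem simple} and \eqref{eq hex}, $\kappa(M,Y)=\sum_i\kappa(\pi,\tau_i)$ and $\rr_{M,Y}$ is bijective. By a dimension count, $\rr_{M,Y}$ induces a bijection $M\circ N\to N\circ M$ for each subquotient $N$ of $Y$. Hence $\kappa(M,N)=\kappa(M,Y)$. If $M\circ M$ and $N$ are simple, the image of $\rr_{M,N}$ is simple \cite[Theorem 3.2]{KKKO15}. This gives the last claim.
\end{proof}

\section{Indecomposability under the product functor}\label{s indecomp}

\subsection{Jantzen filtrations}
Let $A,B$ be lattices and let $f:A\to B[z^{-1}]$ be homogeneous and $R[z]$-linear. We say that $f$ has {\it offset} $s$ if $\omega(A)$ has a homogeneous $\C[z]$-basis $(u_i)$ such that the elements
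\[ u_i'=z^{\,s-\deg u_i}f(u_i) \]
form a basis of $\omega(B)$. Multiplying $f$ by $z^c$ lowers the offset by $c$.

\begin{theorem}[cf. \cite{Dr26}]\label{thm HL}
If $M$ and $L$ are self-dual simple modules, then $\RR_{M,L}$ has offset $0$. Consequently $\RR_{M,q^sL}$ has offset $s$.
\end{theorem}

The proof is in the appendix. We use the theorem through the next lemma.

\begin{lemma}\label{lem offset}
Let $f$ have offset $s$, and let $e\in\Z$.
\begin{enumerate}
\item If $0\neq u\in\omega(A)$ is homogeneous and $f(u)\in z^e\omega(B)$, then $e\leq\deg u-s$.
\item Let $J$ be the image of $f^{-1}(z^eB)$ in $\bar A$. Then $\omega(J)=\omega(\bar A)_{\geq e+s}$.
\item Let $J'$ be the image of $z^{-e}f(A)\cap B$ in $\bar B$. Then $\omega(J')$ is spanned by the $\bar u_i'$ with $\deg u_i\leq e+s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u=\sum p_i(z)u_i$, then $f(u)=\sum p_i(z)z^{\deg u_i-s}u'_i$. This gives (2) and (3). If $u$ is homogeneous and $p_i\neq0$, then $p_i$ is a multiple of $z^l$ by a scalar, where $l\geq0$ and $2l+\deg u_i=\deg u$. The exponent of $z$ in the $i$-th term of $f(u)$ is then $\deg u-s-l$, which gives (1).
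\end{proof}

\subsection{Extensions that split}
Until Theorem \ref{thm ext}, let $M,N_1,N_2$ be self-dual simple modules with $M\circ N_i$ simple. Put $\kappa_i=\kappa(M,N_i)$ and write $M\circ N_i\cong q^{-\kappa_i}L_i$. Fix a non-split graded extension
\[ 0\to Y'\to Y\to N_2\to0,\qquad Y'=q^dN_1 . \]
Then $d\geq1$ by \eqref{eq pos}. Let $\beta$ be the weight of $M$.

\begin{lemma}\label{lem pole}
If $\kappa(M,Y)>\max(\kappa_1,\kappa_2)$, then $N_1\cong N_2$, $\kappa(M,Y)=\kappa_2+d/2$, and $\rr_{M,Y}$ has kernel $M\circ Y'$.
\end{lemma}

\begin{proof}
The map $\rr_{M,Y}$ induces zero on both $Y'$ and $N_2$. So it factors through a non-zero map $M\circ N_2\to Y'\circ M$ between simple modules. Hence $L_1\cong L_2$, and $N_1\cong N_2$ by (Z1). Comparing degrees with Lemma \ref{lem simple} gives $2\kappa(M,Y)-\kappa_2=d+\kappa_1$.
\end{proof}

\begin{proposition}\label{prop split}
If $\kappa_1>\kappa_2$, then $M\circ Y'$ is a direct summand of $M\circ Y$.
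\end{proposition}

\begin{proof}
Here $N_1\not\cong N_2$, so $\kappa(M,Y)=\kappa_1$ by Lemma \ref{lem pole}. Thus $\rr_{M,Y}$ maps $M\circ Y'$ bijectively to $Y'\circ M$ and induces zero on $N_2$. Its kernel is a complement to $M\circ Y'$.
\end{proof}

\subsection{Extensions that survive}

\begin{proposition}\label{prop nonsplit}
If $\kappa_1\leq\kappa_2$, then $M\circ Y'$ is not a direct summand of $M\circ Y$.
\end{proposition}

\begin{proof}
Suppose that $U\subset M\circ Y$ is a graded complement to $M\circ Y'$, so that $U\cong q^{-\kappa_2}L_2$. We shall prove that $U\circ M\subset M\circ\rr_{M,Y}(U)$, and derive a contradiction from Lemma \ref{lem KKKO}.

\smallskip\noindent{\it Step 1: normalizations.} Put
\[ a=\kappa_2-\kappa_1\geq0,\quad p=\kappa(M,Y)-\kappa_2\geq0,\quad g=z^{\kappa_2}\RR_{M,Y},\quad t=z^{-2\kappa_2}\RR_{M,M}. \]
By Lemma \ref{lem pole}, $p$ is $0$ or $d/2$, so $p<d$. By Lemma \ref{lem simple}, $g$ induces an isomorphism of lattices on the quotient $N_2$, and $z^a$ times such an isomorphism on $Y'$. Moreover $g$ has a pole of order $p$. Inverting a block triangular matrix, we see that
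\begin{equation}\label{eq inverse}
\text{$g^{-1}$ has a pole of order at most $a+p$.}
\end{equation}
By \eqref{eq hex},
\[ z^{-\kappa_2}\RR_{M,M\circ Y}=(M\circ g)(t\circ Y), \]
and likewise with $Y$ replaced by $Y'$ or $N_2$. Apply Theorem \ref{thm HL} to the pairs formed by $M$ and each of the simple modules $M\circ N_2$, $M\circ Y'\cong q^{d-\kappa_1}L_1$, $U$ and $M$. We obtain:
\begin{enumerate}
\item[(i)] $t\circ N_2$ has offset $0$;
\item[(ii)] $t\circ Y'$ has offset $d+2a$;
\item[(iii)] $(M\circ g)(t\circ Y)$ restricts to a map $M_z\circ U\to(U\circ M_z)[z^{-1}]$ of offset $0$;
\item[(iv)] $t$ has offset $2\kappa_2$.
\end{enumerate}

\smallskip\noindent{\it Step 2: a canonical complement.} For $e\in\Z$, let
\[ \Lambda^e=t^{-1}(z^e\,M\circ M_z)\subset M_z\circ M, \]
and let $J^e$ be its image in $M\circ M$. Convolution is exact. So, for any $X$, the module $\Lambda^e\circ X$ is the inverse image of $z^e\,M\circ M_z\circ X$ under $t\circ X$, and its image modulo $z$ is $J^e\circ X$. By (i), (ii) and Lemma \ref{lem offset}(2),
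\[ \omega(J^e\circ N_2)=\omega(M\circ M\circ N_2)_{\geq e},\qquad \omega(J^e\circ Y')=\omega(M\circ M\circ Y')_{\geq e+d+2a}. \]
Since $d+2a>0$, the space
\[ C_e=\omega(J^e\circ Y)_e \]
maps isomorphically onto $\omega(M\circ M\circ N_2)_e$.

\smallskip\noindent{\it Step 3: $\omega(M\circ U)_e=C_e$ for all $e$.} Take a basis of $\omega(M_z\circ U)$ as in (iii). Let $u$ be a member of it, of degree $e$, and let
\[ u'=z^{-e}(M\circ g)(t\circ Y)u \]
be the corresponding basis vector of $\omega(U\circ M_z)$. We claim that $u\in\omega(\Lambda^e\circ Y)$.

As $g$ is an isomorphism of lattices on $N_2$, the image of $u$ in $\omega(M_z\circ M\circ N_2)$ lies in $\omega(\Lambda^e\circ N_2)$. Lift this image to $u_2\in\omega(\Lambda^e\circ Y)_e$. Then $u_1=u-u_2$ is an element of degree $e$ in $\omega(M_z\circ M\circ Y')$. Now $(t\circ Y)u_2$ is divisible by $z^e$, and $(t\circ Y)u$ is divisible by $z^{e-a-p}$ by \eqref{eq inverse}. So $(t\circ Y')u_1$ is divisible by $z^{e-a-p}$. But $e-a-p>e-d-2a$, so (ii) and Lemma \ref{lem offset}(1) force $u_1=0$. This proves the claim.

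It follows that $\bar u\in C_e$. These vectors $\bar u$ span $\omega(M\circ U)_e$, which has the same dimension as $C_e$. So the two spaces are equal.

\smallskip\noindent{\it Step 4: exchanging the two copies of $M$.} Put $e^*=-e-4\kappa_2-(\beta,\beta)$. The map $z^{-e}t:\Lambda^e\to M\circ M_z$ has degree $e^*-e$. We claim that its image modulo $z$ lies in $J^{e^*}$.

In (iv), a basis vector of degree $j$ corresponds to a basis vector of $\omega(M\circ M_z)$ of degree $-j-(\beta,\beta)$. By Lemma \ref{lem offset}(3), the image in question only has composition factors in degrees at least
\[ -e-2\kappa_2-(\beta,\beta)=e^*+2\kappa_2. \]
By Lemma \ref{lem offset}(2), $\omega(J^{e^*})=\omega(M\circ M)_{\geq e^*+2\kappa_2}$. This proves the claim.

Let $u$ be as in Step 3. Then $v=z^{-e}(t\circ Y)u$ lies in $\omega(M\circ M_z\circ Y)$ and has degree $e^*$. The claim and Step 3 give
\[ \bar v\in\omega(J^{e^*}\circ Y)_{e^*}=C_{e^*}\subset\omega(M\circ U). \]

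\smallskip\noindent{\it Step 5: conclusion.} Write $\rr=\rr_{M,Y}$, which is the reduction of $z^pg$. We have $(M\circ g)v=u'$. The image of $\bar u'$ in $\omega(M\circ N_2\circ M)$ is non-zero, so the image of $\bar v$ in $\omega(M\circ M\circ N_2)$ is non-zero too. If $p>0$, then $(M\circ\rr)\bar v=0$, and this contradicts the description of the kernel in Lemma \ref{lem pole}. Hence $p=0$ and $\bar u'=(M\circ\rr)\bar v$. The vectors $\bar u'$ span $\omega(U\circ M)$, so Step 4 gives
\[ U\circ M\subset M\circ\rr(U). \]
By Lemma \ref{lem KKKO}(1), there is $Z\subset Y$ with $U\subset M\circ Z$ and $Z\circ M\subset\rr(U)$. The only non-zero proper submodule of $Y$ is $Y'$, and $U\not\subset M\circ Y'$. So $Z=Y$. But $Y\circ M$ has length $2$ while $U$ is simple, a contradiction.
\end{proof}

\begin{theorem}\label{thm ext}
Let $\pi,\sigma_1,\sigma_2\in\Irr$, with $\pi\times\sigma_1$ and $\pi\times\sigma_2$ irreducible. Let $0\to\sigma_1\to\lambda\to\sigma_2\to0$ be non-split. Then
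\begin{enumerate}
\item $\pi\times\lambda$ is indecomposable if and only if $\kappa(\pi,\sigma_1)\leq\kappa(\pi,\sigma_2)$;
\item $\lambda\times\pi$ is indecomposable if and only if $\kappa(\pi,\sigma_1)\geq\kappa(\pi,\sigma_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map on $\Ext^1$ induced by $M\circ-$ is linear and homogeneous. So it is injective, or zero, if it is so in each degree. Thus (1) follows from Propositions \ref{prop split} and \ref{prop nonsplit}. The duality $*$ exchanges the submodule and the quotient of an extension, so (2) follows from (1) and \eqref{eq dual}.
\end{proof}

\section{Fully-faithfulness of the product functor}

\subsection{The criterion}
The following d\'evissage is a variant of \cite[Lemma A.1]{Ch22}.

\begin{lemma}\label{lem devissage}
Let $\Phi:\mathcal A\to\mathcal B$ be an exact functor between abelian categories, where all objects of $\mathcal A$ have finite length. Suppose that, for each pair of simple objects of $\mathcal A$, the functor $\Phi$ is bijective on $\Hom$ and injective on $\Ext^1$. Then $\Phi$ is fully-faithful.
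\end{lemma}

\begin{proof}
We prove both properties for all pairs of objects, by induction on the sum of the lengths. Write a non-simple member of the pair as an extension of two shorter objects. Then compare the six-term exact sequences of $\Hom$ and $\Ext^1$ in $\mathcal A$ and $\mathcal B$. The five lemma gives the claim for $\Hom$, and the four lemma gives it for $\Ext^1$.
\end{proof}

\begin{theorem}\label{thm main}
Let $\pi\in\Irr$. Let $\mathcal A$ be a Serre subcategory of finite length representations of $G_n$ such that $\pi\times\sigma$ is irreducible for every simple $\sigma$ in $\mathcal A$. Each of $\times_{\pi,\mathcal A}$ and $\times^{\pi,\mathcal A}$ is fully-faithful if and only if $\kappa(\pi,\sigma)=\kappa(\pi,\sigma')$ for all simple $\sigma,\sigma'$ in $\mathcal A$ with $\Ext^1_{G_n}(\sigma,\sigma')\neq0$.
\end{theorem}

\begin{proof}
Suppose that the condition holds. Both functors are bijective on $\Hom$ between simple objects, by (Z1) and Schur's lemma. They are injective on $\Ext^1$ by Theorem \ref{thm ext}. So Lemma \ref{lem devissage} applies.

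Suppose that the condition fails for $\sigma,\sigma'$. By the duality $*$, there are non-split extensions between $\sigma$ and $\sigma'$ in both directions. By Theorem \ref{thm ext}, $\times_{\pi,\mathcal A}$ splits one of them and $\times^{\pi,\mathcal A}$ splits the other. An exact fully-faithful functor cannot split a non-split sequence, since a retraction would come from a retraction in $\mathcal A$.
\end{proof}

\subsection{Segments and other families}

\begin{corollary}[{\cite[Theorem 1.2]{Ch24}}]\label{cor chan}
The product functors are fully-faithful on $\mathrm{Alg}_\pi(G_n)$.
\end{corollary}

\begin{proof}
Let $\n\in\mathcal M_\pi$. Then $\pi\times\langle\n\rangle$ is irreducible by \cite[Proposition 6.1]{LM16}. By (Z1), (Z3) and Lemma \ref{lem products}, $\kappa(\pi,\langle\n\rangle)=\kappa(\pi,\langle\n_0\rangle)$. This depends only on the cuspidal support of $\n$, so Theorem \ref{thm main} applies.
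\end{proof}

\begin{corollary}\label{cor families}
Let $\pi\in\Irr$ and $j\in\Z$. Consider all products $\tau_1\times\dots\times\tau_r$ of irreducible representations with each $\pi\times\tau_i$ irreducible and $\sum_i\kappa(\pi,\tau_i)=j$. The product functors are fully-faithful on the Serre subcategory generated by those composition factors $\sigma$ of these products for which $\pi\times\sigma$ is irreducible. If $\pi$ is $\square$-irreducible, this includes every composition factor.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem products} and Theorem \ref{thm main}.
\end{proof}

This applies, for instance, to the products of ladder representations in \cite{GL21}.

\begin{example}
Let $\pi=\langle[0]\rangle$. The Speh representations $\langle[0,1]\rangle$ and $\St([0,1])=\langle[0]+[1]\rangle$ have irreducible products with $\pi$. Their values of $\kappa(\pi,\cdot)$ are $0$ and $1$. So $\pi\times-$ splits $\langle[1]\rangle\times\langle[0]\rangle$ but not $\langle[0]\rangle\times\langle[1]\rangle$. In particular, $j$ has to be fixed in Corollary \ref{cor families}, even for Speh factors.

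The representation $\St([0,1])\times\langle[2]\rangle$ lies in $\mathcal A_{\pi,1}$. Its composition factors are $\langle[0]+[1]+[2]\rangle$ and $\langle[0]+[1,2]\rangle$, and neither belongs to $\mathrm{Alg}_\pi(G_3)$.
\end{example}

\begin{remark}\label{rmk ext2}
The functor need not be injective on $\Ext^2_{G_n}$ between objects of $\mathcal A_{\pi,j}$. Take cuspidal $\rho,\rho'$ in different inertial classes, and let $\pi=\rho\times\rho'$. Put $\tau=\langle[0,1]_\rho\rangle$ and $\delta=\St([0,1]_\rho)$, and define $\tau',\delta'$ in the same way from $\rho'$. Then $\tau\times\delta'$ and $\delta\times\tau'$ lie in $\mathcal A_{\pi,1}$, while $\delta\times\delta'$ lies in $\mathcal A_{\pi,2}$.

Choose non-zero $\xi\in\Ext^1(\tau,\delta)$ and $\xi'\in\Ext^1(\delta',\tau')$. The Yoneda product of $\xi\times\delta'$ and $\delta\times\xi'$ lies in $\Ext^2(\tau\times\delta',\delta\times\tau')$. It is non-zero by the K\"unneth formula, because induction is an equivalence on the Bernstein block concerned. It is killed by $\pi\times-$, because $\xi\times\delta'$ is killed by Theorem \ref{thm ext}.
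\end{remark}

\section{The $\square$-irreducible case and big derivatives}\label{s real}

In this section $\pi$ is $\square$-irreducible and $M$ is the corresponding self-dual module. We make no assumption on the products $\pi\times\sigma$.

\begin{lemma}\label{lem real}
Let $Y\neq0$ and let $U\subset M\circ Y$ be a submodule. There is a submodule $Z\subset Y$ with $M\circ Z\subset U$ and $\rr_{M,Y}(U)\subset Z\circ M$.
\end{lemma}

\begin{proof}
Since $M\circ M$ is simple, $\rr_{M,M}$ is a non-zero scalar. By \eqref{eq hex}, $\rr_{M,M\circ Y}$ is then a non-zero multiple of $M\circ\rr_{M,Y}$. By naturality it maps $M\circ U$ into $U\circ M$. Now apply Lemma \ref{lem KKKO}(2).
\end{proof}

\begin{theorem}\label{thm real}
For each $j\in\Z$, the functor $\tau\mapsto\pi\times\tau$ is fully-faithful on the Serre subcategory generated by all $\sigma\in\Irr$ with $\kappa(\pi,\sigma)=j$.
\end{theorem}

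\begin{proof}
Let $0\to Y'\to Y\to N\to0$ be a graded extension, possibly split, with $Y',N$ simple and $\kappa(M,Y')=\kappa(M,N)=j$. Let $U$ be a complement to $M\circ Y'$ in $M\circ Y$. We claim that $U=M\circ Z$ for a complement $Z$ to $Y'$.

Put $\rr=\rr_{M,Y}$. If $\kappa(M,Y)=j$, then $\rr$ induces a non-zero map on $N$. If $\kappa(M,Y)>j$, then $\rr$ is non-zero and vanishes on $M\circ Y'$. In both cases $\rr(U)\neq0$, so the submodule $Z$ of Lemma \ref{lem real} is non-zero. As $M\circ Z\subset U$, we have $Z\cap Y'=0$. So $Z$ is a complement to $Y'$, and $M\circ Z=U$ by dimension.

For non-split $Y$, the claim gives injectivity on $\Ext^1$. For $Y=Y'\oplus N$ and $U$ the graph of a map $M\circ N\to M\circ Y'$, it gives surjectivity on $\Hom$. Conclude by Lemma \ref{lem devissage}.
\end{proof}

\begin{theorem}\label{thm SI}
Let $\tau\in\Irr$ with $\mathbb D_\pi(\tau)\neq0$. Then $\mathbb D_\pi(\tau)$ has an irreducible socle $\sigma$, and every composition factor $\sigma'$ of $\mathbb D_\pi(\tau)/\sigma$ satisfies $\kappa(\pi,\sigma')<\kappa(\pi,\sigma)$. In particular, $\sigma$ occurs only once.
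\end{theorem}

\begin{proof}
Let $L$ correspond to $\tau$. By uniqueness of adjoints, $\mathbb D_\pi(\tau)$ corresponds to the graded module $Y=\Hom_{R(\beta)}(M,e(\beta,\gamma)L)$, where $\beta$ and $\beta+\gamma$ are the weights of $M$ and $L$. Let $U$ be the kernel of the counit $M\circ Y\to L$. By adjunction, $M\circ Z\not\subset U$ for every non-zero submodule $Z\subset Y$. So $\rr_{M,Y}(U)=0$ by Lemma \ref{lem real}. Hence $\rr_{M,Y}$ has kernel $U$ and a simple image $S$.

For every non-zero $Z\subset Y$, it follows that $S=\rr_{M,Y}(M\circ Z)\subset Z\circ M$. Thus any two non-zero submodules of $Y$ meet, and $Y$ has a simple socle $N$. The map $\rr_{M,Y}$ is non-zero on $M\circ N$, so $\kappa(M,N)=\kappa(M,Y)$. It induces zero on $Y/N$, because $S\subset N\circ M$. So $\kappa(M,N')<\kappa(M,Y)$ for each composition factor $N'$ of $Y/N$.
\end{proof}

\section{Appendix: the Jantzen filtration of a product of two simple modules}

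We prove Theorem \ref{thm HL} for self-dual simple modules $M,N$ of weights $\beta,\gamma$. As in \cite{Dr26}, the $R$-matrix is realized as the comparison of two hyperbolic restrictions after equivariant localization. The Lefschetz estimate is modelled on the fundamental example of Bernstein--Lunts \cite{BL94}.

\subsection{Geometric realization}
Let $V=V'\oplus V''$ be an $I$-graded vector space, with $V',V''$ of dimensions $\beta,\gamma$. Let $E$ be the space of representations of the quiver on $V$. Put $G=\mathrm{GL}(V)$ and $H=\mathrm{GL}(V')\times\mathrm{GL}(V'')$, the graded automorphism groups. Let $T=\C^\times\subset H$ act by scalars on $V'$. Then $E=E^0\oplus E^+\oplus E^-$, where $T$ acts trivially on $E^0$ and with opposite weights $\pm1$ on the other two summands. Write $\iota_\pm:E^0\oplus E^\pm\to E$ and $i:E^0\to E$ for the inclusions, and $q_\pm:E^0\oplus E^\pm\to E^0$ for the projections. Put
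\[ K^\pm(\mathcal F)=(q_\pm)_*\iota_\pm^!\mathcal F . \]
Let $\mathcal L$ be the self-dual Lusztig complex on $E$, the direct image from the variety of stable complete flags. Let $\mathcal L^0$ on $E^0$ be the external product of the Lusztig complexes of $V'$ and $V''$. We use the following facts.
\begin{enumerate}
\item[(G1)] $R(\beta+\gamma)\cong\Ext^*_G(\mathcal L,\mathcal L)$. The $x_l$ are Chern classes of tautological line bundles, and the $\tau_l$ are, up to sign, fundamental classes of subvarieties of the Steinberg variety. Lusztig's induction functor sends $\mathcal L^0$ to the summand $e(\beta,\gamma)\mathcal L$, up to shift. On these generators it induces the usual embedding of $R(\beta)\otimes R(\gamma)$ \cite{VV11,Ro12}.
\item[(G2)] The simple summands of $\mathcal L$ are, up to shift, the complexes $\IC(\mathcal O)$ of all the $G$-orbits. Their multiplicity spaces are the self-dual simple modules, with projective covers $\Ext^*_G(\IC(\mathcal O),\mathcal L)$. The stalk cohomology of each $\IC(\mathcal O)$ lies in degrees of a single parity \cite{Lu90,VV11}.
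\item[(G3)] Up to shift, $K^\pm$ are right adjoint to the induction functors for the two parabolic subgroups with Levi factor $H$. The complexes $K^\pm(\IC(\mathcal O))$ are semisimple and are Verdier dual to each other \cite{Lu93,Br03}.
\end{enumerate}
We label the signs so that $K^+$ corresponds to the order $(\beta,\gamma)$.

Let $B=E/\!/T$, and let $s:E^0\to B$ be the natural closed embedding. For a $T$-equivariant complex $K$ on $E$ or $E^0$, let $\underline K$ be its $T$-equivariant direct image on $B$ or $E^0$. It is bounded below and carries an action of $H^*_T(\mathrm{pt})=\C[z]$.

Let $\mathcal O^0\subset E^0$ be the $H$-orbit attached to $M\boxtimes N$. Let $d_0$ be its dimension, and fix $y\in\mathcal O^0$. For a bounded below complex $A$ on $E^0$ or $B$ with $H$-equivariant perverse cohomology, put
\[ \mu^j(A)=\mathcal H^{-d_0}(\pH^jA)_y,\qquad \mu(A)=\bigoplus_j\mu^j(A). \]
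If $\pH^jA$ is semisimple, $\mu^j(A)$ is the multiplicity space of $\IC(\mathcal O^0)$ in it. The support condition gives a natural map
\begin{equation}\label{eq stalk}
\mu^j(A)\cong\mathcal H^{j-d_0}({}^p\tau_{\leq j}A)_y\longrightarrow\mathcal H^{j-d_0}(A)_y .
\end{equation}
It is injective when $A$ is a direct sum of shifted perverse sheaves. Write $\mu^\pm(\mathcal F)=\mu(\underline{K^\pm(\mathcal F)})$.

\begin{lemma}\label{lem dictionary}
Up to shifts of the grading, $\mu^+(\mathcal L)\cong M_z\circ N$ and $\mu^-(\mathcal L)\cong N\circ M_z$ as $R[z]$-modules. If the simple module $L$ corresponds to $\IC(\mathcal O)$, then $\Hom_R(P_L,\mu^\pm(\mathcal L))=\mu^\pm(\IC(\mathcal O))$.
\end{lemma}

\begin{proof}
The torus $T$ acts trivially on $E^0$ and on the flag varieties of $V'$ and $V''$. Hence
\[ \Ext^*_T(\mathcal L^0,\mathcal L^0)=\Ext^*(\mathcal L^0,\mathcal L^0)\otimes\C[z]. \]
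On restricting equivariance from $H$ to $T$, the $e(\mathbf i)$ and $\tau_l$ become their non-equivariant versions. So do the $x_l$ of $R(\gamma)$. For a suitable sign of $z$, the $x_l$ of $R(\beta)$ become $x_l+z$. Therefore $\mu(\underline{\mathcal L^0})\cong M_z\boxtimes N$.

For a direct sum $K$ of shifted summands of $\mathcal L^0$, the natural map
\[ \Ext^*_H(\mathcal L^0,K)\otimes_{R(\beta)\otimes R(\gamma)}\mu(\underline{\mathcal L^0})\longrightarrow\mu(\underline K) \]
is bijective, since it is so for $K=\mathcal L^0$. Take $K=K^+(\mathcal L)$. By (G1) and (G3), $\Ext^*_H(\mathcal L^0,K)$ is the bimodule $R(\beta+\gamma)e(\beta,\gamma)$, up to shift. This gives the first isomorphism, and the second is proved in the same way. The last claim follows from (G2) and Yoneda's lemma.
\end{proof}

\subsection{The Lefschetz estimate}
Fix $\mathcal F=\IC(\mathcal O)$ and write $K^\pm=K^\pm(\mathcal F)$. Let $\mathcal W=H^*_T(\{y\},\mathcal F)$, graded so that $\mathcal W_j=H_T^{j-d_0}$. By the parity statement in (G2), $\mathcal W$ is free over $\C[z]$.

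An element of the stalk cohomology of $\underline{K^\pm}$ at $y$ is a $T$-equivariant cohomology class of $\mathcal F$ on $\Omega\times E^+\times E^-$ with support in $\Omega\times E^\pm$, for a small neighbourhood $\Omega$ of $y$ in $E^0$. Forget the support and restrict to $y$. Together with \eqref{eq stalk}, this defines maps $\mu^\pm(\mathcal F)\to\mathcal W$.

These maps come from the natural maps $\underline{K^\pm}\to\underline{i^*\mathcal F}$. The cones of the latter are bounded, since $T$ acts freely outside $E^0$ (the localization theorem). So in large degrees both maps to $\mathcal W$ are injective and have the same image. The modules $\mu^\pm(\mathcal F)$ are free over $\C[z]$ by (G3), so the maps are injective in all degrees. We may therefore regard $\mu^+(\mathcal F)$ and $\mu^-(\mathcal F)$ as submodules of $\mathcal W$ that become equal once $z$ is inverted.

\begin{lemma}\label{lem estimate}
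If $0\neq x\in\mu^+(\mathcal F)$ is homogeneous of degree $-m<0$, then $z^{m-1}x\notin\mu^-(\mathcal F)$. The same holds with the signs exchanged.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first statement. Let $E^\circ=E\setminus(E^0\oplus E^-)$. The torus $T$ acts freely on $E^\circ$. The map $\varpi:E^\circ/T\to B$ is projective and is an isomorphism over $B\setminus E^0$. The preimage of $E^0$ is $E^0\times\mathbb P(E^+)$, and one of $\pm z$ is a relatively ample class.

The restriction of $\mathcal F$ to $E^\circ$ is the pullback of $\mathcal G[1]$, where $\mathcal G$ is an intersection cohomology complex or zero. Put $A=\varpi_*\mathcal G[1]$. By the decomposition theorem \cite{BBD82},
\[ A\cong A_0[1]\oplus s_*A_1, \]
where $A_0$ is a perverse intermediate extension from $B\setminus E^0$ and $A_1$ is semisimple. Forgetting supports and restricting to $E^\circ$ gives a $\C[z]$-linear map
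\[ \alpha:s_*\underline{K^+}\to\underline{\mathcal F}\to A. \]
Decompose $E^0\oplus E^+$ into $E^0$ and its complement. By base change, the adjoint of $\alpha$ fits into a distinguished triangle
\[ \underline{i^!\mathcal F}\longrightarrow\underline{K^+}\longrightarrow s^!A\xrightarrow{+1}. \]
Both $\underline{i^!\mathcal F}$ and $s^!A_0[1]$ lie in perverse degrees $\geq0$. Since $-m<0$, the map $\pH^{-m}(\alpha)$ is injective. It is a map of semisimple perverse sheaves, so $\alpha(x)\neq0$ in $\mu^{-m}(A)$.

We have $\pH^{-m}A=\pH^{1-m}\varpi_*\mathcal G$, and $z^{m-1}$ is injective on it by the relative hard Lefschetz theorem \cite{BBD82}. By \eqref{eq stalk}, $z^{m-1}\alpha(x)$ is therefore non-zero in the stalk cohomology of $A$ at $y$.

By proper base change, this stalk cohomology is $H^*_T(y+(E^+\setminus0),\mathcal F)$. The action of $T$ contracts $y+E^+$ to $y$, so there is a restriction map
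\[ \theta:\mathcal W\cong H^*_T(y+E^+,\mathcal F)\longrightarrow H^*_T(y+(E^+\setminus0),\mathcal F). \]
By construction $\theta(x)=\alpha(x)$, so $\theta(z^{m-1}x)\neq0$. On the other hand, $\theta$ vanishes on $\mu^-(\mathcal F)$, whose elements come from classes supported on $E^0\oplus E^-$.
\end{proof}

\subsection{Proof of Theorem \ref{thm HL}}
By the graded elementary divisor theorem, $\mu^+(\mathcal F)$ has a homogeneous basis $(u_i)$ such that $(z^{-e_i}u_i)$ is a basis of $\mu^-(\mathcal F)$ for some integers $e_i$. Put $j_i=\deg u_i$.

We claim that $e_i\leq j_i$. If $j_i<0$, this is Lemma \ref{lem estimate} applied to $u_i$. Suppose that $j_i\geq0$ and $e_i>j_i$. Then $x=z^{-j_i-1}u_i$ lies in $\mu^-(\mathcal F)$ and has degree $-m$, where $m=j_i+2$. But $z^{m-1}x=u_i$ lies in $\mu^+(\mathcal F)$, contrary to the lemma.

By the duality in (G3), the multisets $\{j_i-2e_i\}$ and $\{-j_i\}$ are equal. Summing gives $\sum e_i=\sum j_i$, and so $e_i=j_i$ for all $i$.

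The identification $\mu^+(\mathcal F)[z^{-1}]=\mu^-(\mathcal F)[z^{-1}]$ is natural for morphisms of all degrees between the summands of $\mathcal L$. By Lemma \ref{lem dictionary}, it therefore defines a non-zero homogeneous $R[z]$-linear map $M_z\circ N\to(N\circ M_z)[z^{-1}]$. Such a map is a scalar times a power of $z$ times $\RR_{M,N}$. Hence $\RR_{M,N}$ has some offset $c$.

It remains to see that $c=0$. If the basis of $\omega(M_z\circ N)$ has degrees $j$, then the corresponding basis of $\omega(N\circ M_z)$ has degrees $-j-(\beta,\gamma)+2c$. By \eqref{eq dual}, the multiset of these degrees is that of the numbers $-j-(\beta,\gamma)$. So $c=0$. \qed

\end{document}
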